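\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear,round]{natbib}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\cav}{cav}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}
\title{Cross-verification without Common Interests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two experts choose experiments and then send cheap-talk messages to a decision-maker. Atakan, Ekmekci and Renou showed that experts with identical preferences can obtain their commitment payoff in this game. We remove the restriction on preferences. Some equilibrium is always Pareto efficient for the experts among all outcomes attainable with commitment. Moreover, every commitment outcome that both experts strictly prefer to babbling is an equilibrium outcome. If each expert gains at least $\delta$, then $O(\delta^{-2})$ signals suffice, and this order cannot be improved. Weak preference is not enough with finite experiments, but it is enough with a continuum of signals.
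\end{abstract}

\section{Introduction}

A decision-maker who hears from two advisers can test one report against the other. The advisers seldom want the same thing, however, and a response to inconsistent reports that hurts one of them may reward the other. This paper asks how much cross-verification can achieve when the experts' interests differ.

\medskip

We use the game of \citet{AER}, henceforth AER. Two experts publicly choose experiments, which may be correlated. Each observes his own signal and sends a message, and the decision-maker acts. Nobody can commit. The benchmark is Bayesian persuasion \citep{KG}, in which the result of an experiment reaches the decision-maker directly. AER's main theorem states that experts with \emph{identical} preferences obtain their persuasion payoff in some equilibrium. The experts observe a common signal, and conflicting reports trigger an action that punishes them whatever that signal is. AER extend the argument to a second expert whose payoff is a convex combination of those of the first expert and the decision-maker. For general preferences, such a uniform punishment need not exist.

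\medskip

Our main result makes no assumption on preferences. Every persuasion outcome that both experts strictly prefer, ex ante, to babbling is exactly the outcome of an equilibrium. In addition, every game has an equilibrium on the Pareto frontier of the experts' persuasion payoffs. With identical preferences the frontier is a single point, and we recover the payoff in AER's theorem. With different preferences, an expert obtains his full commitment value as soon as his optimal outcome also benefits the other expert.

\medskip

The construction has three ingredients. First, the experts choose different experiments. The two signals together determine a recommended action, but each one alone is independent of the state and of the recommendation. An expert therefore evaluates his report from an ex ante point of view. Second, the signals satisfy an equation that a false report is very likely to violate. Third, when the equation fails, the decision-maker acts on the prior. A lie then amounts to little more than a veto on communication, and an expert who gains from communication does not use it.

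\medskip

We then examine how far the result can be pushed. The number of signals grows with the inverse square of the experts' gain over babbling. In a game with two states and three actions, we prove that no equilibrium does better than this rate. In particular, strict preference cannot be weakened to weak preference with finite experiments. It can with a continuum of signals, even for general state and action spaces.

\medskip

The babbling payoffs are also necessary bounds whenever neither expert can hurt the other by advising the decision-maker alone. Without that condition, an expert may get less than his babbling payoff, and we do not characterize all such equilibria. We do show that no choice of threat point characterizes them, and we find the whole range of the experts' payoffs when their preferences are identical. Finally, we turn to the decision-maker and answer a question left open by AER about the priors at which she benefits from cross-verification.

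\medskip

\textbf{\textit{Related literature.}} The closest paper is AER; references to its numbered statements are to the arXiv version. Earlier work on cheap talk \citep{CS} with several senders, such as \citet{KM} and \citet{Bat}, takes the senders' information as given. \citet{LS} let a single sender design his information. \citet{AGT23,AGT25} study two senders with different preferences and a receiver with two actions. They consider mediation and the filtering of the senders' information, and their senders are equally informed.

\medskip

The idea of using individually uninformative signals to check reports is not new. \citet{Zhu} constructs disclosure policies that are individually uninformative, jointly revealing and immune to unilateral misreports, for a principal who commits to a mechanism. \citet{Kra} shows that a receiver who secretly randomizes over a sender's information can cross-check his report and virtually attain her complete-information payoff. Codes delivered by a correlation device serve to replace a mediator in \citet{For} and \citet{VF}; the latter paper requires strict interim individual rationality. In our game, the decision-maker has no private key, no commitment and no control over information. The experts choose their own experiments, talk once, and face only ex ante constraints.

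\medskip

The code itself is a standard kind of secret sharing with detection of cheaters \citep{Sha,TW}, and we claim no novelty for it. Our lower bound adapts the idea behind the square-root bound for authentication codes of \citet{GMS}. The additional difficulty is that the bound must cover all equilibria, including those with informed experts and arbitrary punishments.

\section{The Model}

There are two experts, $i=1,2$, and a decision-maker. The state $\omega$ lies in a finite set $\Omega$ and has prior $\pi^\circ$. The decision-maker picks an action $a$ from a finite set $A$. Her payoff is $v(a,\omega)$, and expert $i$'s payoff is $u_i(a,\omega)$. The three functions are arbitrary. We extend them linearly to mixed actions and beliefs, and write $BR(\pi)\subseteq\Delta(A)$ for her best replies to the belief $\pi$.

\medskip

As in AER and \citet{GK}, an experiment is a finite measurable partition of $\Omega\times[0,1]$. The experts simultaneously choose experiments $\sigma_1$ and $\sigma_2$, and all players observe these choices. Nature draws a point from $\pi^\circ\times U[0,1]$, and expert $i$ privately learns the cell of $\sigma_i$ that contains it, his signal. The experts then simultaneously send messages, from finite sets large enough to name their signals. The decision-maker sees the messages and acts.

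\medskip

Any joint distribution of the state and two finite signals, with marginal $\pi^\circ$, arises from a pair of experiments. For each $\omega$, cut $[0,1]$ into intervals indexed by the signal pairs, with the conditional probabilities as lengths, and let $\sigma_i$ group the intervals by their $i$-th index. We therefore describe experiments by joint distributions.

\medskip

Equilibrium means weak perfect Bayesian equilibrium, with pure choices of experiments as in AER. After every choice of experiments, beliefs follow Bayes' rule where it applies, and otherwise lie in the convex hull of the posteriors that the two signals can jointly generate. An equilibrium is \textbf{truthful} if, on the equilibrium path, each expert reports his signal. AER also require the two experiments to coincide. We do not, and the example in Section~\ref{s:main} shows that this is essential.

\medskip

An \emph{outcome} is a distribution $\mu$ on $A\times\Omega$ with marginal $\pi^\circ$. Its expected payoffs are $U_1(\mu)$, $U_2(\mu)$ and $V(\mu)$. It induces a splitting $(\lambda_s,\pi_s)_{s\in S}$ of the prior, where $S\subseteq A$ is the set of actions used, $\lambda_s>0$ is the probability of $s$, and $\pi_s$ is the posterior given $s$. The outcome is \emph{obedient} if $s\in BR(\pi_s)$ for all $s\in S$. The obedient outcomes form a polytope. They are the outcomes attainable with commitment, and they include all equilibrium outcomes. Expert $i$'s \emph{commitment value} is the maximum of $U_i$ over this polytope. It equals $\cav\overline u_i(\pi^\circ)$, where $\overline u_i(\pi):=\max_{\alpha\in BR(\pi)}u_i(\alpha,\pi)$. An obedient outcome is \emph{efficient} if no obedient outcome is weakly better for both experts and strictly better for one.

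\medskip

Throughout, fix any $\alpha^\circ\in BR(\pi^\circ)$ and let
\[
b_i:=u_i(\alpha^\circ,\pi^\circ).
\]
After any choice of experiments there is a \emph{babbling} equilibrium with payoffs $(b_1,b_2)$: the experts send fixed messages, and the decision-maker keeps her prior and plays $\alpha^\circ$ whatever she hears.

\section{The Main Result}\label{s:main}

\begin{thm}\label{t:main}
Let the preferences and the prior be arbitrary.
\begin{enumerate}
\item[(i)] Every obedient outcome $\mu$ with $U_1(\mu)>b_1$ and $U_2(\mu)>b_2$ is the outcome of a truthful equilibrium.
\item[(ii)] There is a truthful equilibrium whose outcome is efficient and gives each expert $i$ at least $b_i$.
\end{enumerate}
\end{thm}

If $u_1=u_2$, part (ii) gives both experts their commitment value. We begin with an example that shows why a common signal is no longer adequate when $u_1\neq u_2$. The states $L$ and $R$ are equally likely, the actions are $L$, $0$ and $R$, and Table~\ref{tab} lists the payoffs. Beliefs refer to the probability of $L$. The decision-maker chooses $R$ below $1/4$, $L$ above $3/4$, and $0$ in between, so that $b_1=b_2=0$.

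\begin{table}[h]
\centering
\begin{tabular}{c|ccc}
 & $a=L$ & $a=0$ & $a=R$\\\hline
$\omega=L$ & $(1,-1,1)$ & $(0,0,0)$ & $(2,2,-3)$\\
$\omega=R$ & $(2,2,-3)$ & $(0,0,0)$ & $(-1,1,1)$
\end{tabular}
\caption{Payoffs $(u_1,u_2,v)$.}\label{tab}
\end{table}

No truthful equilibrium with a common experiment is efficient in this game. An efficient outcome maximizes $\frac{1+t}{2}U_1+\frac{1-t}{2}U_2$ for some $t$, and by symmetry we may take $t\in[0,1]$. The value of this objective at the beliefs $0$, $1/4$, $3/4$ and $1$ is
\[
-t,\qquad \max\{0,\tfrac12-\tfrac{3t}{4}\},\qquad \tfrac12+\tfrac{3t}{4},\qquad t.
\]
The line through the two middle values lies strictly above the value function at all other beliefs. Efficiency thus requires a signal $s$ with posterior $3/4$, followed by $L$, and a signal $s'$ with posterior $1/4$. After $s$, the action $L$ is the unique worst action for expert 2. To stop him from reporting $s'$, the decision-maker must answer the reports $(s,s')$ with $L$. But then expert 1 reports $s$ when he sees $s'$, which raises his payoff from at most $0$ to $7/4$.

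\medskip

Now take the efficient outcome with $L$ at $3/4$ and $R$ at $1/4$. Each expert dislikes one of the two recommendations, but his expected payoff is $1/2$. Suppose that he must report without knowing the recommendation, and that a lie leads to action $0$ with probability above $3/4$. A lie then yields less than $2\times 1/4$, and he tells the truth. The next lemma provides experiments with these features.

\begin{lem}[Verifiable shares]\label{l:code}
Let $s$ be a random variable with finite support $S$, and let $p>|S|$ be prime. There are a decoding map $d:\FF_p^2\times\FF_p^2\to S\cup\{\bot\}$ and a conditional distribution of shares $(k_1,k_2)$ given $s$ such that:
\begin{enumerate}
\item[(a)] $d(k_1,k_2)=s$ with probability one;
\item[(b)] each $k_i$ is uniform on $\FF_p^2$ and independent of $s$;
\item[(c)] conditional on any value of $k_i$, replacing $k_i$ by any $k_i'\neq k_i$ makes $d$ equal to $\bot$ with probability at least $1-1/(p-|S|)$.
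\end{enumerate}
\end{lem}

Shares are always drawn independently of all other variables given $s$. For part (ii), we also need to handle games in which only one expert can gain over babbling. The other expert then has no slack, and even a small chance of an undetected lie matters.

\begin{lem}[One-sided gains]\label{l:edge}
Suppose that $b_2$ is expert 2's commitment value. Let $\mu$ maximize $U_1$ among the obedient outcomes with $U_2=b_2$, and suppose that $U_1(\mu)>b_1$. Then some truthful equilibrium gives the experts $(U_1(\mu),b_2)$.
\end{lem}

Both lemmas are proved at the end of the section.

\begin{proof}[Proof of Theorem~\ref{t:main}]
(i) Let $(\lambda_s,\pi_s)_{s\in S}$ be the splitting induced by $\mu$. Put
\[
\delta:=\min_i\,[U_i(\mu)-b_i],\qquad D:=\max_{i,a,\omega}\,[u_i(a,\omega)-u_i(\alpha^\circ,\omega)],
\]
so that $D\geq\delta>0$. Choose a prime
\begin{equation}\label{e:p}
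p>|A|+D/\delta.
\end{equation}
Draw $(s,\omega)$ from $\mu$ and shares as in Lemma~\ref{l:code}. Expert $i$ chooses the experiment with signal $k_i$ and reports that signal. If the reports decode to $s\in S$, the decision-maker believes $\pi_s$ and plays $s$. After all other reports, she believes $\pi^\circ$ and plays $\alpha^\circ$. Any other choice of experiments is followed by babbling.

By (a), her posterior given the true shares is $\pi_s$. Her strategy is therefore optimal, by obedience, and the outcome is $\mu$. By (b), $k_i$ is independent of $(s,\omega)$, so a truthful report gives expert $i$ the payoff $U_i(\mu)$ after every signal. By (b) and (c), any other report gives him at most
\[
b_i+\frac{D}{p-|S|}<b_i+\delta\leq U_i(\mu).
\]
Any other experiment gives him $b_i$. Hence no deviation is profitable.

\medskip

(ii) If the babbling outcome is efficient, let the experts choose trivial experiments and babble after every choice. If some obedient outcome is strictly better than babbling for both experts, then by compactness so is some efficient outcome, and (i) applies. In the remaining case, after relabeling the experts, some obedient outcome has $U_1>b_1$ and $U_2=b_2$. No obedient outcome has $U_2>b_2$, since mixing in a little of it would make both experts strictly better off. Lemma~\ref{l:edge} then applies, and the payoffs it delivers are efficient.
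\end{proof}

Several remarks follow.

\begin{rem}
Expert 1 obtains his commitment value whenever one of his optimal outcomes gives expert 2 more than $b_2$. (If that value equals $b_1$, babbling suffices.) Expert 2 may be worse off in some states and after some recommendations. For instance, suppose that expert 1 gains from persuasion and that $u_2=\gamma u_1+(1-\gamma)v$ with $\gamma\in(0,1]$, as in AER's Remark 1. The condition then holds, because no obedient outcome hurts the decision-maker.
\end{rem}

\begin{rem}
The beliefs in part (i) follow from uniform trembles. Let each expert independently send a uniformly random message with a small probability. Reports that fail to decode can only arise when someone trembles. Since a single share is independent of the state, Bayes' rule gives exactly the prior after such reports. The equilibrium is thus sequential in every subgame that follows a choice of experiments. The experts' incentives on the path are strict, so the same strategies remain an equilibrium after small changes in $u_1$ and $u_2$.
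\end{rem}

\begin{rem}
With more than two experts, part (i) only requires that \emph{some} two of them strictly prefer $\mu$ to babbling. These two hold the shares. The others babble and are ignored, whichever experiments they choose.
\end{rem}

\begin{proof}[Proof of Lemma~\ref{l:code}]
Let $m:=p-|S|$, and let $\lambda_s$ be the probability of $s$. Since $\sum_s\lceil m\lambda_s\rceil\leq p$, there are disjoint sets $C_s\subseteq\FF_p$ with $|C_s|=\lceil m\lambda_s\rceil$. Given $s$, draw a label $c$ uniformly from $C_s$. Each label has unconditional probability at most $1/m$. Given $c$, draw $k_1=(x_1,y_1)$ and $k_2=(x_2,y_2)$ uniformly from the solutions of
\begin{equation}\label{e:code}
x_1+x_2=c,\qquad y_1+y_2=x_1x_2.
\end{equation}
Set $d(k_1,k_2)=s$ if the second equation holds and $x_1+x_2\in C_s$. Set $d=\bot$ in all other cases. This gives (a).

For fixed $c$, each value of one share determines exactly one value of the other. Each share is therefore uniform given $c$, which gives (b).

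For (c), take $i=1$; the system is symmetric. A report $(x_1',y_1')\neq(x_1,y_1)$ satisfies the second equation only if
\[
y_1'-y_1=(x_1'-x_1)(c-x_1).
\]
This is impossible if $x_1'=x_1$, and holds for exactly one $c\in\FF_p$ otherwise. As $c$ is independent of $k_1$, it holds with probability at most $1/m$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:edge}]
We show that one of two constructions works. Either a hint to expert 1 creates a strict punishment for expert 2, or a garbling of $\mu$ has the same payoffs and can be sustained with a common signal. In both, other choices of experiments are followed by babbling, which deters them.

Let $(\lambda_s,\pi_s)_{s\in S}$ be the splitting induced by $\mu$. For $\nu\in\Delta(S)$, write
\[
\pi(\nu):=\sum_s\nu_s\pi_s,\qquad g_i(a,\nu):=\sum_s\nu_s\,[u_i(a,\pi_s)-u_i(s,\pi_s)].
\]
Let $B$ be the set of actions that are best replies to $\pi(\nu)$ for some $\nu$. For every pure action $a\in BR(\pi(\nu))$,
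\begin{equation}\label{e:lex}
g_2(a,\nu)\leq0,\qquad\text{and}\qquad g_2(a,\nu)=0\ \Longrightarrow\ g_1(a,\nu)\leq0.
\end{equation}
Indeed, for small $\varepsilon>0$ we can remove mass $\varepsilon\nu_s$ from each recommendation $s$ and recommend $a$ on the pooled mass. The result is obedient and has payoffs $U_i(\mu)+\varepsilon g_i(a,\nu)$, so \eqref{e:lex} follows from the choice of $\mu$. Define
\begin{align*}
C&:=\{\nu\in\Delta(S): g_2(a,\nu)\geq0\text{ for all }a\in B\},\\
B_0&:=\{a\in B: g_2(a,\lambda)\leq0\},\qquad \varphi(\nu):=\min_{a\in B_0}g_1(a,\nu).
\end{align*}
By \eqref{e:lex}, $B_0$ contains the support of $\alpha^\circ$. Since $g_1(\alpha^\circ,\lambda)=b_1-U_1(\mu)<0$, we have $\varphi(\lambda)<0$. For each $s$, move from $\lambda$ toward the vertex $e_s$ of $\Delta(S)$. Stop at the first zero of $\varphi$, or at $e_s$ if there is none. Call this point $\nu^s=\lambda+t_s(e_s-\lambda)$, with $t_s\in(0,1]$.

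\medskip

\textbf{Case 1: some $\nu^s$ lies outside $C$.} Since $C$ is closed, there is $\nu'\notin C$ such that $\varphi<0$ on the closed segment $[\lambda,\nu']$. By the minimax theorem, some $\beta\in\Delta(B_0)$ has $g_1(\beta,\cdot)<0$ on this segment. Write $\lambda=\varepsilon\nu'+(1-\varepsilon)\nu''$, with $\varepsilon\in(0,1/2)$ so small that $\nu''\in\Delta(S)$ and $g_1(\beta,\nu'')<0$. Draw $(s,\omega)$ from $\mu$. Let $\theta$ be a binary hint, independent of $\omega$ given $s$, that induces the belief $\nu'$ about $s$ with probability $\varepsilon$ and the belief $\nu''$ otherwise. We identify each hint with the belief it induces.

Let $a_\theta$ minimize $g_2(\cdot,\theta)$ over $B$. The minimum is negative at $\nu'$ because $\nu'\notin C$, and nonpositive at $\nu''$ by \eqref{e:lex}. For small $\eta>0$, the lotteries $\beta_\theta:=(1-\eta)\beta+\eta a_\theta$ therefore satisfy
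\begin{equation}\label{e:fall}
g_1(\beta_{\theta'},\theta)<0\quad\text{for all hints }\theta,\theta',\qquad \EE\,g_2(\beta_\theta,\theta)<0.
\end{equation}
The second inequality uses $\EE\,g_2(\beta,\theta)=g_2(\beta,\lambda)\leq0$. Perturb the lotteries within $\Delta(B)$, preserving \eqref{e:fall}, so that their probabilities are multiples of some $1/n$. Choose maps $\psi_\theta:\ZZ_n\to B$ that send the uniform distribution to $\beta_\theta$.

Draw shares of $s$ as in Lemma~\ref{l:code}, and let $z_1,z_2$ be uniform on $\ZZ_n$, independent of each other and of everything else. Expert 1 observes and reports $(\theta,k_1,z_1)$, and expert 2 observes and reports $(k_2,z_2)$. A message that names no signal is read as a fixed signal. If the reported shares decode to $s$, the decision-maker believes $\pi_s$ and plays $s$. Otherwise she plays $\psi_\theta(z_1+z_2)$, evaluated at the reports, and holds a belief $\pi(\nu)$ at which this action is optimal. The sum $z_1+z_2$ is a jointly controlled lottery \citep{AM}: it is uniform whatever one expert reports.

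The outcome is $\mu$, and the decision-maker's beliefs on the path are correct. A misreport that leaves the share unchanged has no effect. A false share goes undetected with probability at most $1/(\varepsilon(p-|S|))$, even conditional on the hint, because each hint has probability at least $\varepsilon$ and is independent of $k_1$. Up to a term of order $1/p$, expert 1 thus gains $g_1(\beta_{\theta'},\theta)$ from reporting $\theta'$ and a false share, and expert 2 gains $\EE\,g_2(\beta_\theta,\theta)$ from a false share. By \eqref{e:fall}, these gains are negative for large $p$.

\medskip

\textbf{Case 2: every $\nu^s$ lies in $C$.} Let $Q:=\co\{\nu^s:s\in S\}$, which is contained in the convex set $C$. Probabilities $\kappa_s$ proportional to $\lambda_s/t_s$ satisfy $\sum_s\kappa_s\nu^s=\lambda$, so $\lambda\in Q$. Let
\[
B_1:=\{a\in B: g_2(a,\cdot)=0\text{ on }Q\}\subseteq B_0.
\]
Take $\nu$ in the relative interior of $Q$ and a pure best reply $a$ to $\pi(\nu)$. The affine function $g_2(a,\cdot)$ is nonnegative on $Q$ and nonpositive at $\nu$, so $a\in B_1$. By taking limits, $B_1$ contains a best reply to $\pi(\nu)$ for every $\nu\in Q$.

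For each $s$, there is a best reply $a_s$ to $\pi(\nu^s)$ with
\begin{equation}\label{e:zero}
g_1(a_s,\nu^s)=g_2(a_s,\nu^s)=0.
\end{equation}
If $\nu^s=e_s$, take $a_s=s$. Otherwise take a best reply in $B_1$. Then $g_1(a_s,\nu^s)\leq0$ by \eqref{e:lex}, while $g_1(a_s,\nu^s)\geq\varphi(\nu^s)=0$. By \eqref{e:zero} and $\sum_s\kappa_s\nu^s=\lambda$, the splitting $(\kappa_s,\pi(\nu^s))_{s\in S}$ with actions $a_s$ gives each expert $U_i(\mu)$.

It remains to find a punishment. This step is a version of AER's uniform punishment lemma for the restricted action set $B_1$. Consider the finite game in which one player picks $a\in B_1$ and receives $v(a,\pi(\nu^s))$, while the other picks $s\in S$ and receives $g_1(a,\nu^s)$. Let $(\alpha,\rho)$ be a Nash equilibrium and put $\bar\nu:=\sum_s\rho_s\nu^s$. Since $B_1$ contains a best reply to $\pi(\bar\nu)$, we have $\alpha\in BR(\pi(\bar\nu))$. By \eqref{e:lex},
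\[
\max_s g_1(\alpha,\nu^s)=g_1(\alpha,\bar\nu)\leq0.
\]
Also $g_2(\alpha,\nu^s)=0$ for all $s$. With \eqref{e:zero}, this gives $u_i(\alpha,\pi(\nu^s))\leq u_i(a_s,\pi(\nu^s))$ for all $i$ and $s$. Let both experts observe and report the signal of the new splitting. The decision-maker plays $a_s$ after $(s,s)$. After any other reports, she believes $\pi(\bar\nu)$ and plays $\alpha$. This is the required equilibrium.
\end{proof}

\section{The Limits of Cross-verification}

Theorem~\ref{t:main} raises two questions. Can the strict inequalities in part (i) be weakened? And can an expert receive less than his babbling payoff?

\medskip

By \eqref{e:p} and Bertrand's postulate, our construction needs at most $4(|A|+D/\delta)^2$ signals per expert. The next theorem shows that the order $\delta^{-2}$ is unavoidable. In the game of Table~\ref{tab}, let $\mu_\varepsilon$ be the outcome in which, in each state, the action matches the state with probability $1-\varepsilon$ and names the other state with probability $\varepsilon$. For $\varepsilon\in[0,1/4]$, it is obedient and gives each expert $\delta=2\varepsilon$. Let $e(N)$ be the infimum of $\PP(a\neq\omega)$ over all equilibria, truthful or not, in which each expert's experiment has at most $N$ signals.

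\begin{thm}\label{t:rate}
In the game of Table~\ref{tab}, for all $N\geq1$,
\[
\frac{1}{288\sqrt N}\leq e(N)\leq\frac{20}{\sqrt N}.
\]
Hence any equilibrium with outcome $\mu_\varepsilon$, $\varepsilon>0$, gives some expert at least $(144\,\delta)^{-2}$ signals. Full revelation, $\mu_0$, is obedient and gives each expert exactly $b_i$, but it is not an equilibrium outcome.
\end{thm}

The proof compares pairs of deviations, one by each expert, that look the same to the decision-maker. Two such pairs show that an expert with few signals must nearly know the state. A third shows that the experts cannot both nearly know it.

\begin{proof}[Proof of Theorem~\ref{t:rate}]
The upper bound is trivial for $N\leq400$. For larger $N$, take a prime $p\in(\sqrt N/2,\sqrt N]$, so that $p\geq11$, and let $\varepsilon=1/(p-4)$. Then $\varepsilon\leq4/\sqrt N$, and \eqref{e:p} holds for $\mu_\varepsilon$ since $D=2$.

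For the lower bound, fix an equilibrium and discard signals of probability zero. Let $\PP$ be the joint distribution of the signals $(s_1,s_2)$, the state and the action, and let $\varepsilon:=\PP(a\neq\omega)$. Let $q(s_1,s_2)\in\Delta(A)$ be the distribution of the action when the experts send the messages prescribed for $s_1$ and $s_2$. It is defined for all pairs, and no expert gains by behaving as if he had another signal. Put
\[
h_i(s_i):=\min_{y\in\{L,R\}}\PP(a=\omega=y\mid s_i),\qquad H_i:=\EE\,h_i(s_i).
\]
Say that $a$ is \emph{wrong at} $\omega$ if $a\notin\{0,\omega\}$. From the table, $U_1+U_2\leq4\varepsilon$, and for all $a$ and all states $\omega_1,\omega_2$,
\begin{equation}\label{e:cross}
u_1(a,\omega_2)+u_2(a,\omega_1)\geq\mathbf 1\{a\text{ wrong at }\omega_1\}+\mathbf 1\{a\text{ wrong at }\omega_2\}.
\end{equation}

\textbf{Claim 1:} $H_i^2\leq2\varepsilon\sqrt N$ for $i=1,2$.

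\medskip

\textit{Proof of Claim 1:} By symmetry, take $i=2$. Consider two ways to draw $(r_1,\omega_1,r_2,\omega_2)$.
\begin{enumerate}
\item[(I)] Draw $(r_1,\omega_1)$ and $(r_2,\omega_2)$ independently, from the distributions of $(s_1,\omega)$ and $(s_2,\omega)$.
\item[(J)] Draw $(t_1,t_2)$ from the distribution of $(s_1,s_2)$. Then, independently, draw $(r_1,\omega_1)$ from the distribution of $(s_1,\omega)$ given $s_2=t_2$, and $(r_2,\omega_2)$ from that of $(s_2,\omega)$ given $s_1=t_1$.
\end{enumerate}
In each case, draw an action $a'$ from $q(r_1,r_2)$. Expert 1 can obtain $\EE\,u_1(a',\omega_2)$ by deviating. In (I), he imitates an independent signal $r_1$. In (J), $(t_1,r_2,\omega_2)$ has the distribution of $(s_1,s_2,\omega)$, and $r_1$ is independent of $(r_2,\omega_2)$ given $t_1$, so he can draw $r_1$ from his true signal $t_1$ and imitate it. In the same way, expert 2 can obtain $\EE\,u_2(a',\omega_1)$. Let $I$ and $J$ be the probabilities that $a'$ is wrong at $\omega_2$ in the two cases. Adding the incentive constraints and using \eqref{e:cross} gives $I\leq4\varepsilon$ and $J\leq4\varepsilon$.

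Let $n(s_1,s_2)$ be the probability that $q(s_1,s_2)$ assigns to $\{L,R\}$. Each state has probability at least $h_2(s_2)$ given $s_2$, so
\[
I\geq\sum_{s_1,s_2}\PP(s_1)\PP(s_2)\,n(s_1,s_2)\,h_2(s_2).
\]
In (J), the event $r_2=t_2$ has probability $\PP(t_2\mid t_1)$ given $(t_1,t_2)$. Conditional on this event and on $(t_1,t_2,\omega_2)$, the action $a'$ has the equilibrium distribution of $a$ given $s_2=t_2$. It is therefore wrong at $\omega_2$ with probability at least $h_2(t_2)$, and
\[
J\geq\sum_{s_1,s_2}\frac{\PP(s_1,s_2)^2}{\PP(s_1)}\,h_2(s_2).
\]
Apply the Cauchy--Schwarz inequality, then $\sqrt n\geq n$ and $\PP(a\neq0\mid s_2)\geq2h_2(s_2)$:
\[
4\varepsilon\geq\sqrt{IJ}\geq\sum_{s_1,s_2}\PP(s_1,s_2)\sqrt{\PP(s_2)\,n(s_1,s_2)}\;h_2(s_2)\geq2\sum_{s_2}\PP(s_2)^{3/2}h_2(s_2)^2.
\]
A second application gives
\[
H_2^2\leq\Big(\sum_{s_2}\PP(s_2)^{3/2}h_2(s_2)^2\Big)\Big(\sum_{s_2}\PP(s_2)^{1/2}\Big)\leq2\varepsilon\sqrt N.\tag*{$\blacksquare$}
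\]

\textbf{Claim 2:} $3(H_1+H_2)+9\varepsilon\geq1$.

\medskip

\textit{Proof of Claim 2:} Let $f_i(s_i)$ be a state $y$ that maximizes $\PP(a=\omega=y\mid s_i)$. Then $\PP(f_i\neq\omega)\leq H_i+\varepsilon$. Draw $r_1$ from the distribution of $s_1$ in state $L$ and, independently, $r_2$ from that of $s_2$ in state $R$. Let $\beta:=\EE\,q(r_1,r_2)$.

Expert 1 does not gain by imitating $r_1$ on the event $\{f_1=R\}$. This event differs from $\{\omega=R\}$ only when $f_1\neq\omega$, and payoff differences are at most $3$. In state $R$, imitating $r_1$ induces $\beta$. Hence
\begin{align*}
\tfrac12u_1(\beta,R)&\leq\EE\big[u_1(a,\omega)\mathbf 1\{\omega=R\}\big]+3(H_1+\varepsilon)\\
&\leq-\tfrac12+3\,\PP(\omega=R,\,a\neq R)+3(H_1+\varepsilon).
\end{align*}
Likewise, expert 2 does not gain by imitating $r_2$ on $\{f_2=L\}$, so
\[
\tfrac12u_2(\beta,L)\leq-\tfrac12+3\,\PP(\omega=L,\,a\neq L)+3(H_2+\varepsilon).
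\]
The left-hand sides have a nonnegative sum by \eqref{e:cross}. Adding the inequalities proves the claim.\hfill$\blacksquare$

\medskip

If $\varepsilon>1/18$, the lower bound holds. Otherwise Claim 2 gives $H_i\geq1/12$ for some $i$, and Claim 1 gives $\varepsilon\geq1/(288\sqrt N)$.
\end{proof}

The failure at the boundary is due entirely to the finiteness of experiments. In the next proposition only, $\Omega$ and $A$ are standard Borel spaces, payoffs are bounded and measurable, and a best reply $\alpha^\circ$ to the prior is assumed to exist. An outcome is obedient if each action in a Borel set of probability one is optimal at its posterior.

\begin{prop}\label{p:borel}
Suppose that experiments are measurable maps from $\Omega\times[0,1]$ to $[0,1)^2$, and that messages lie in $[0,1)^2$. Then every obedient outcome $\mu$ with $U_1(\mu)\geq b_1$ and $U_2(\mu)\geq b_2$ is the outcome of a truthful equilibrium.
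\end{prop}

\begin{proof}
We use the fact that every probability kernel into a standard Borel space can be realized by a measurable function of its argument and an independent uniform variable \citep[Lemma 3.22]{Kal}. Let $c$ be uniform on $[0,1)$. Choose a measurable $f$ such that $f(c)$ has the action distribution of $\mu$ and is always optimal at its posterior $\pi_{f(c)}$. Draw $\omega$ from $\pi_{f(c)}$, and draw $(x_1,y_1)$ independently and uniformly from $[0,1)^2$. Define $(x_2,y_2)\in[0,1)^2$ by \eqref{e:code}, with both equations read modulo one and $x_1x_2$ the product of real numbers. By the fact above, the two shares are the signals of a pair of experiments. Each is uniform and independent of $(c,\omega)$.

If the reports satisfy the second equation, the decision-maker computes $c$ from the first, believes $\pi_{f(c)}$ and plays $f(c)$. Otherwise she believes $\pi^\circ$ and plays $\alpha^\circ$. A false report of expert 1 passes only if $x_1'\neq x_1$ and $(x_1'-x_1)x_2=y_1'-y_1$ modulo one. Since $0<|x_1'-x_1|<1$, at most one $x_2\in[0,1)$ solves this equation, and $x_2$ is uniform given his signal. The same holds for expert 2. Every lie thus yields $b_i$, while the truth yields $U_i(\mu)\geq b_i$. Other experiments are followed by babbling.
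\end{proof}

We return to the finite model and to the second question. A \emph{solo equilibrium} of expert $j$ is a finite splitting $(\lambda_s,\pi_s)_s$ of the prior, with replies $\alpha_s\in BR(\pi_s)$, such that $u_j(\alpha_s,\pi_s)\geq u_j(\alpha_t,\pi_s)$ for all $s$ and $t$. It describes credible advice from $j$ alone. Let $w_i$ be the infimum of expert $i$'s payoff over the solo equilibria of the other expert. Babbling is one of them, so $w_i\leq b_i$.

\begin{prop}\label{p:range}
Every equilibrium gives each expert $i$ at least $w_i$. Moreover:
\begin{enumerate}
\item[(i)] Suppose that $w_i=b_i$ for both experts, and that both strictly prefer some obedient outcome to babbling. Then the closure of the set of equilibrium outcomes is the polytope of obedient outcomes with $U_1\geq b_1$ and $U_2\geq b_2$.
\item[(ii)] Suppose that $u_1=u_2$. Then the closure of the set of the experts' equilibrium payoffs is the interval $[w_1,\cav\overline u_1(\pi^\circ)]$.
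\end{enumerate}
\end{prop}

The condition $w_i=b_i$ holds, for example, when the experts are advocates. Let $A\subset\mathbb R$, let $v$ be strictly concave in the action with a unique best reply to the prior, and let each $u_i$ be state-independent and strictly monotone in the action, in either direction. Best replies then mix at most two adjacent actions, so they are totally ordered by stochastic dominance. A solo adviser is indifferent among the replies he induces. They must therefore coincide, and so they equal $\alpha^\circ$.

\begin{proof}[Proof of Proposition~\ref{p:range}]
Let expert $i$ deviate to the trivial experiment. In the continuation, his message is independent of the state and of the other message $m_j$. Posteriors on the path of the continuation thus depend only on $m_j$. Average the decision-maker's reply over $m_i$, and average expert $j$'s incentive constraints over the signals that send $m_j$. This yields a solo equilibrium of $j$, indexed by his messages, with the same outcome. The deviation is therefore worth at least $w_i$.

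(i) The lower bound gives one inclusion. For the other, mix any outcome in the polytope with a small amount of one that both experts strictly prefer to babbling, and apply Theorem~\ref{t:main}(i).

(ii) Drop the experts' subscripts. All equilibrium payoffs lie in the interval. Babbling and Theorem~\ref{t:main}(i) cover $[b,\cav\overline u(\pi^\circ)]$. It suffices to obtain $ry+(1-r)b$ for every solo equilibrium with payoff $y<b$ and every rational $r=k/n\in(0,1)$.

Index the signals $s$ of that solo equilibrium by $\ZZ_\ell$. Independently of $(s,\omega)$, draw independent uniform $z_1,z_2\in\ZZ_n$ and $x_1\in\ZZ_\ell$. Call $(z_1,z_2)$ \emph{open} if $z_1+z_2\in\{0,\dots,k-1\}$. Let $x_2=x_1$ if the pair is open, and let $x_2$ be a fresh uniform draw otherwise. Expert $i$ observes $(s,z_i,x_i)$. Expert 1 sends $(z_1,s+x_1)$ and expert 2 sends $(z_2,x_2)$; any message of another form is read as a fixed one of this form. If the reported pair is open, the decision-maker plays $\alpha_t$, where $t$ is the difference of the second components. Otherwise she plays $\alpha^\circ$.

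On the path, she learns $s$ in the first case and nothing in the second, so her replies are optimal. Whatever one expert sends, the reported pair is open with probability $r$, and the action is independent of $\omega$ given $s$. His payoff is thus at most $r\,u(\alpha_s,\pi_s)+(1-r)\,u(\alpha^\circ,\pi_s)$, which the prescribed message attains. If an expert changes his experiment, he babbles and the other expert plays the solo equilibrium. This gives him $y<ry+(1-r)b$. If both change their experiments, both babble.
\end{proof}

\begin{rem}
One might conjecture that, in every game, the equilibrium outcomes are, up to closure, the obedient outcomes that give the experts at least some pair of threat payoffs, such as $(w_1,w_2)$. This is false, because the closure of the equilibrium payoff set need not be convex. Let $\Omega=A=\{0,1\}$ and $\pi^\circ(1)=2/5$. Action $0$ gives everyone zero. Action $1$ gives $(u_1,u_2,v)=(1,-1,-1)$ in state $0$ and $(-1,3,1)$ in state $1$. Babbling gives the experts $(0,0)$. Full revelation by expert 2 gives $(-2/5,6/5)$. It is an equilibrium outcome, with expert 1 always ignored and any other experiment of expert 2 followed by babbling.

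Now take any equilibrium with $U_1<0$, and argue as in AER's Lemma 3. Since $u_1=-v$, expert 1 cannot lower the decision-maker's payoff by always sending a fixed message $m_1'$. Her reply to $(m_1',m_2)$ must therefore be optimal at the posterior of every pair $(m_1,m_2)$ on the path. As $V>0$, one such pair gives state $1$ probability above $1/2$. By always sending that $m_2$, expert 2 secures action $1$ and the payoff $3/5$. Thus $U_1<0$ implies $U_2\geq3/5$. The point $(-1/10,3/10)$ lies between two equilibrium payoffs but is not a limit of equilibrium payoffs.
\end{rem}

\section{The Decision-maker and Cross-verification}

Following AER, say that the decision-maker \emph{benefits from cross-verification} if some equilibrium gives her more than $v(\alpha^\circ,\pi^\circ)$. AER's Proposition 1 concerns identical experts who gain from persuasion. It shows that she then benefits at almost all priors, provided that she has no redundant actions. Theorem~\ref{t:main} gives an exact condition at every prior.

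\begin{prop}\label{p:dm}
Suppose that both experts strictly prefer some obedient outcome to babbling. The decision-maker benefits from cross-verification if and only if no action is optimal for her in every state in the support of $\pi^\circ$. The supremum of her equilibrium payoffs is at least
\[
\max\{V(\mu):\mu\text{ obedient},\ U_1(\mu)\geq b_1,\ U_2(\mu)\geq b_2\},
\]
with equality if $w_1=b_1$ and $w_2=b_2$.
\end{prop}

\begin{proof}
If some action is optimal in every state in the support, information has no value to her. Otherwise a fully revealing obedient outcome $\mu^f$ has $V(\mu^f)>v(\alpha^\circ,\pi^\circ)$. Let $\mu^*$ be an obedient outcome that both experts strictly prefer to babbling. Obedience implies $V(\mu^*)\geq v(\alpha^\circ,\pi^\circ)$. For small $\varepsilon>0$, Theorem~\ref{t:main}(i) applies to $(1-\varepsilon)\mu^*+\varepsilon\mu^f$, and she strictly benefits. If $\mu$ solves the displayed program, the theorem also applies to $(1-\varepsilon)\mu+\varepsilon\mu^*$ for all $\varepsilon\in(0,1)$, which gives the bound. The case of equality follows from Proposition~\ref{p:range}.
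\end{proof}

In a footnote, AER leave open whether their Proposition 1 holds at all interior priors. It does. Their non-redundancy condition says that, among the actions that are best replies to some belief, no proper subset contains a best reply to every belief. If an action were optimal in every state, it would then be the only best reply at every belief, and the experts could not gain from persuasion. At an interior prior where they do gain, the condition of Proposition~\ref{p:dm} is therefore met.

\section{Conclusion}

Cross-verification can replace commitment even when the experts disagree. They only need to agree, before learning anything, that an outcome is better than babbling. Their signals must be correlated, but they need not coincide, and efficiency can require that they differ. The construction relies on the observability of experiments, since an expert who could secretly learn the other share would escape detection. Which outcomes survive covert information acquisition is a natural next question.

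\end{document}
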